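# The converse for batched codes on line networks, one bit at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Yang, Dong and Zhang bounded the rate of generalized batched network codes on a line of channels with zero zero-error capacity. We give a short proof of their theorem using only a coupling of two runs of the network and the chain rule. Two runs merge quickly, which bounds the information delivered about any one bit of the batch. The chain rule then adds up the bits. The proof uses no strong data processing inequality and gives the optimal decay factor. We also recover their refined bound for canonical channels and extend its min-cut term to general channels, a case they left open.

## 1. The theorem and its known proofs

### 1.1 Model and statement

All alphabets are finite, and $\log$ has base 2. A line network consists of discrete memoryless channels $Q_1,\dots,Q_L$ with input alphabet $\mathcal I$ and output alphabet $\mathcal O$, each of size at least 2. A batch $X\in\mathcal A^M$ travels along the Markov chain
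$$X\to U_1\to Y_1\to U_2\to\cdots\to U_L\to Y_L .$$
Here $Y_\ell\in\mathcal O^N$ is the output of $Q_\ell^{\otimes N}$ on the word $U_\ell\in\mathcal I^N$. The recoders $X\to U_1$ and $Y_\ell\to U_{\ell+1}$ are arbitrary and may be randomized. The capacity of batched codes is
$$C_L(M,N)=\max\ \frac1N I(X;Y_L),$$
where the maximum is over the recoders and the law of $X$.

The standing hypothesis, for some $\varepsilon>0$, is:

**(H)** For every $\ell$ and all $s,t\in\mathcal I$, some $y\in\mathcal O$ has $Q_\ell(y|s)\ge\varepsilon$ and $Q_\ell(y|t)\ge\varepsilon$.

This is the condition $\varepsilon_{Q_\ell}\ge\varepsilon$ of [1]. If $\varepsilon=1$, every link has constant output and the capacity is zero, so we assume $\varepsilon<1$. Throughout,
$$a=\varepsilon^N .$$
Applying (H) in each coordinate shows that **any two input words of a link share an output word that has probability at least $a$ under both.**

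The main theorem of [1] is the following.

**Theorem A** ([1, Theorem 8]). *Assume (H), let $K=\lceil N\log|\mathcal I|\rceil$, and let $L>N\log|\mathcal I|$. Then*
$$C_L(M,N)\le\Big(1-\varepsilon^{N(2|\mathcal I|^N+K)}\Big)^{\lfloor L/K\rfloor}\min\Big\{\frac MN\log|\mathcal A|,\ \log|\mathcal I|,\ \log|\mathcal O|\Big\}.\tag{1}$$
*Moreover:*

1. *If $N=O(1)$, then $C_L(M,N)=O((1-\varepsilon')^L)$ for some $\varepsilon'\in(0,1)$.*
2. *If $M=O(1)$ and $N=\Omega(\ln L)$, then $C_L(M,N)=O(1/\ln L)$.*
3. *For arbitrary $M$ and $N$, $C_L(M,N)=O(1)$.*

### 1.2 Previous work

Niesen, Fragouli and Tuninetti [2] studied identical links. They showed that, for fixed $N$, the capacity tends as $L\to\infty$ to the rate of the best zero-error code of length $N$.

The proof of Theorem A in [1] seeks an event on which *all* input words are confused at once. It halves the set of reachable words at each link and shows that $K$ links can collapse this set to a point. It then cuts the network into segments of length $K$ and conditions on whether some segment collapses.

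General contraction results, not used in [1], give shorter derivations. These are the simplest previous routes I know, so they are the proper comparison. Let $\tau(V)$ be the largest total variation distance between two rows of a channel $V$. Under (H), $\tau(Q_\ell^{\otimes N})\le1-a$.

**Strong data processing.** Cohen, Iwasa, Rautu, Ruskai, Seneta and Zbăganu [3, Theorem 4.1] proved that $V$ contracts relative entropy by the factor $\tau(V)$. Consequently,
$$I(X;Y)\le\tau(V)\,I(X;U)\quad\text{whenever }X\to U\xrightarrow{\,V\,}Y\text{ is a Markov chain}.\tag{2}$$
Iterating along the line, as in Polyanskiy and Wu [4, §1.2], gives $I(X;Y_L)\le(1-a)^LH(X)$. The work lies in proving the contraction theorem. This can be done by an integral representation of divergences [5, Theorem 3.1], by an extreme-point reduction to binary inputs [6], or by a decomposition of the channel tailored to a pair of input laws [7].

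**Skew divergence.** Audenaert [8] proved, even for quantum states, that
$$D\big(P\,\|\,\lambda P+(1-\lambda)P'\big)\le\|P-P'\|_{\rm TV}\log(1/\lambda).$$
Classically, this is a convexity estimate for the logarithm. It gives $I(X;Y)\le\tau(P_{Y|X})H(X)$. Submultiplicativity of $\tau$ then gives the same bound on $I(X;Y_L)$.

### 1.3 What is new

The inequality $I(X;Y_L)\le(1-a)^LH(X)$ thus follows from known results. The contribution here is its proof, and the resulting self-contained proof of Theorem A in Section 2.

Both routes above need an inequality comparing relative entropy with total variation. We replace that step by an identity, the chain rule, which reduces the problem to a single bit. A bit has only two values, so only two runs of the network need to be confused, and the information can then be read off without calculation. No divergence estimate, contraction theorem, set halving or segmentation is needed.

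The ingredients are classical. Coupling is due to Doeblin [9]. The one-bit step expresses the standard fact that a binary-input channel is a degraded erasure channel (see [10]). For a fair bit, it gives Lin's bound on the Jensen–Shannon divergence [11]. I have not seen these ingredients combined with the chain rule in this way.

Sections 3 and 4 are complements and are not needed for Theorem A. Section 3 recovers the refined bound of [1] for canonical channels. Section 4 proves a decaying min-cut bound for general channels, which to my knowledge is new.

## 2. The proof

We use the chain rule, ordinary data processing, and the bound on entropy by the logarithm of the alphabet size. We also use one immediate consequence of the chain rule:
$$I(B;Y)\le I(B;Y,Z)=I(B;Y\mid Z)\qquad\text{if $Z$ is independent of $B$.}\tag{3}$$

**Theorem 1.** *Assume (H). For every source $X$ on any finite alphabet, and all recoders,*
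$$I(X;Y_L)\le(1-a)^L\,H(X).$$

**Proof.** Put $\delta=(1-a)^L$.

*Two runs.* Run two copies of the network, starting from any two source laws. When they send words $u,u'$ over a link, choose an output word $y$ that has probability at least $a$ under both. With probability $a$, deliver $y$ to both copies. Otherwise, let each copy draw from its *leftover law*: its output law with mass $a$ removed from $y$, renormalized. Once the copies receive the same word, keep them identical. Each copy has the correct law, and their final outputs $Y^0,Y^1$ differ with probability at most $\delta$.

*One bit.* Let $B\in\{0,1\}$ be a function of $X$. We claim that $I(B;Y_L)\le\delta H(B)$, which is trivial if $B$ is almost surely constant. Otherwise, start the two runs from the laws of $X$ given $B=0$ and given $B=1$, and generate them independently of $B$. Then $(B,Y^B)$ has the same law as $(B,Y_L)$. Given the pair $(Y^0,Y^1)$, the value $Y^B$ reveals $B$ if $Y^0\ne Y^1$ and reveals nothing otherwise. By (3),
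$$I(B;Y_L)\le I(B;Y^B\mid Y^0,Y^1)=\Pr(Y^0\ne Y^1)\,H(B)\le\delta H(B).$$

*All bits.* Write $X$ as a binary string $B_1\cdots B_k$. Conditioning on the value of $B_{<i}=(B_1,\dots,B_{i-1})$ changes only the source law, and the claim holds for every source law. Hence
$$I(X;Y_L)=\sum_i I(B_i;Y_L\mid B_{<i})\le\delta\sum_i H(B_i\mid B_{<i})=\delta H(X).\qquad\blacksquare$$

**Proof of Theorem A.** Apply Theorem 1 to the source $X$, to the source $U_1$, and to $Y_1$ as a source for the last $L-1$ links. By data processing,
$$C_L(M,N)\le\min\Big\{(1-a)^L\frac MN\log|\mathcal A|,\ \ (1-a)^L\log|\mathcal I|,\ \ (1-a)^{L-1}\log|\mathcal O|\Big\}.\tag{4}$$
Since $a\ge\varepsilon^{N(2|\mathcal I|^N+K)}$ and $L\ge\lfloor L/K\rfloor$, this gives the first two terms of (1). The third term of (1) matters only if $|\mathcal O|<|\mathcal I|$. In that case $|\mathcal I|\ge3$, so $K\ge2$ and $L-1\ge\lfloor L/K\rfloor$. This proves (1).

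If $N\le N_0$, the second term of (4) gives statement 1 with $\varepsilon'=\varepsilon^{N_0}$. The first term gives statement 2, and the second gives statement 3. $\blacksquare$

**Remark 1 (two hypotheses can be dropped).** We did not use $L>N\log|\mathcal I|$. Statement 2 also holds without any condition on $N$. Indeed, either $N\ge\ln L/(2\ln(1/\varepsilon))$ or $a>L^{-1/2}$. For $L\ge2$, therefore, (4) gives
$$C_L(M,N)\le M\log|\mathcal A|\cdot\max\Big\{\frac{2\ln(1/\varepsilon)}{\ln L},\ e^{-\sqrt L}\Big\}.\tag{5}$$

**Remark 2 (the factor in Theorem 1 is optimal).** Take $\mathcal I=\mathcal O=\mathcal A^M\cup\{\mathsf e\}$. Let each channel output $\mathsf e$ with probability $\varepsilon$ and copy its input otherwise. Then (H) holds. Let each node send the batch $N$ times if it has it, and send $\mathsf e$'s otherwise. The batch arrives with probability $(1-a)^L$, independently of its value, and otherwise $Y_L$ consists of $\mathsf e$'s. Thus $I(X;Y_L)=(1-a)^LH(X)$.

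## 3. Canonical channels

A channel $Q$ is *$\varepsilon$-canonical* if one output $y^*$ satisfies $Q(y^*|s)\ge\varepsilon$ for all inputs $s$. Write $C(Q)$ for the Shannon capacity of $Q$. For a line of such channels, [1, Theorem 4] states that, for each $\ell$,
$$C_L(M,N)\le(1-c)^L\min\Big\{C^*(Q_\ell,N),\ \log|\mathcal I|,\ \log|\mathcal O|,\ \frac MN\log|\mathcal A|\Big\},\tag{6}$$
where $c=\varepsilon^{|\mathcal I|N}$ and
$$C^*(Q,N)=\frac{C(Q)+\Delta/N}{1-p_0},\qquad \Delta=(q^*+p_0)\log\frac{q^*-p_0}{a-p_0}+q^*\log\frac a{q^*},$$
$$p_0=\prod_sQ(y^*|s)^N,\qquad q^*=\max_sQ(y^*|s)^N .$$
The term $C^*$ is defined and finite only when $p_0<a$.

We use the familiar splitting of a link into a useless part and a remainder (compare [1, 2]). The simplification is to leave link $\ell$ unsplit when bounding by its capacity. This removes the need for the estimate [1, Lemma 3] that produces $\Delta$.

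**Proposition 2.** *If all links are $\varepsilon$-canonical, then for each $\ell$,*
$$C_L(M,N)\le(1-a)^L\min\Big\{\frac{C(Q_\ell)}{1-a},\ \log|\mathcal I|,\ \log|\mathcal O|,\ \frac MN\log|\mathcal A|\Big\}.$$
*This bound implies (6).*

**Proof.** Fix a set $J$ of links. For each $j\in J$, toss an independent coin with heads probability $a$. On heads, link $j$ outputs $(y_j^*,\dots,y_j^*)$. On tails, it uses the leftover law. This simulates the network exactly. Given any coin outcome containing a head, $Y_L$ is independent of $X$. By (3),
$$I(X;Y_L)\le(1-a)^{|J|}\,I(X;Y_L\mid\text{all tails}).$$
Given all tails, we still have a line network on the same alphabets, and the links outside $J$ are unchanged. Taking $J$ to be all links gives the three alphabet terms. Taking all links except $\ell$ gives $I(X;Y_L)\le(1-a)^{L-1}NC(Q_\ell)$ by data processing.

Since $c\le a$, the alphabet terms of (6) follow. For the remaining term, we have $c\le p_0<a\le q^*$. Hence $(q^*-p_0)/(a-p_0)\ge q^*/a\ge1$, so $\Delta\ge0$. Therefore
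$$(1-c)^LC^*(Q_\ell,N)\ge(1-c)^{L-1}C(Q_\ell)\ge(1-a)^{L-1}C(Q_\ell).\qquad\blacksquare$$

The three scaling statements of [1, Theorem 4] follow at once from (5) and (6).

## 4. A decaying min-cut bound for general channels

Unlike (6), the bound (1) has no term involving the link capacities. Remark 1 of [1] leaves this improvement open, because the correction term arising there depends on the code. The following bound needs no correction term.

**Theorem 3.** *Assume (H). For each $\ell$,*
$$C_L(M,N)\le(1-a/2)^{\ell-1}(1-a)^{L-\ell}\,C(Q_\ell).$$
*In particular, $C_L(M,N)\le(1-\varepsilon^N/2)^{L-1}\min_\ell C(Q_\ell)$.*

Write $VW$ for the channel $V$ followed by the channel $W$.

**Lemma 4.** *Suppose any two inputs $u,u'$ of $V$, equal or not, share an output $y(u,u')$ of probability at least $a$ under both. Then $C(VW)\le(1-a/2)\,C(W)$ for every $W$.*

**Proof.** Choose the shared outputs so that $y(u,u')=y(u',u)$. Let $U$ be any random input and $U'$ an independent copy. Toss an independent coin with heads probability $a$. On heads, set $Y=y(U,U')$. On tails, draw $Y$ from the corresponding leftover law of $V(\cdot|U)$. Then $Y$ has law $V(\cdot|U)$ given $U$. Let $T$ be the output of $W$ on $Y$.

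Conditionally on tails, $I(U;T)\le I(Y;T)\le C(W)$. Conditionally on heads, $U$ and $U'$ are independent and play symmetric roles, so by (3),
$$2I(U;T)=I(U;T)+I(U';T)\le I(U;T)+I(U';T\mid U)=I(U,U';T)\le C(W).$$
Applying (3) to the coin gives, unconditionally,
$$I(U;T)\le(1-a)\,C(W)+\frac a2\,C(W).\qquad\blacksquare$$

**Proof of Theorem 3.** For $j\le\ell$, let $G_j$ be the channel from $U_j$ to $Y_\ell$. Then $C(G_\ell)=NC(Q_\ell)$. For $j<\ell$, the channel $G_j$ consists of $Q_j^{\otimes N}$, a recoder, and $G_{j+1}$. Lemma 4 and data processing give $C(G_j)\le(1-a/2)\,C(G_{j+1})$. Hence
$$I(X;Y_\ell)\le C(G_1)\le(1-a/2)^{\ell-1}NC(Q_\ell).$$
For each $j>\ell$, the published inequality (2) gives
$$I(X;Y_j)\le(1-a)\,I(X;U_j)\le(1-a)\,I(X;Y_{j-1}).$$
Combining these bounds proves the theorem. $\blacksquare$

This last step is the only use of (2) in our proofs. For identical links one can take $\ell=L$ and avoid it, obtaining $C_L(M,N)\le(1-\varepsilon^N/2)^{L-1}C(Q)$.
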